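\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On crystals with the same theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Torquato conjectured that two non-congruent crystals with the same theta series first occur with $4$, $3$ and $2$ points per cell in dimensions $1$, $2$ and $3$. We prove this conjecture. The main step is to show that planar crystals with at most two identical atoms per cell are distinguished by their theta series. We then consider crystals with any number of atoms, whose theta series is equivalent to their powder diffraction pattern. For every space group and every lattice in dimension three, we prove that a crystal is determined by this pattern, among all crystals with positive weights, as soon as two of its atoms are in generic position. The other atoms are arbitrary. The same holds in every odd dimension, and with three generic atoms in every even dimension. These numbers are optimal in all dimensions greater than one.
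\end{abstract}

\section{Introduction}

This article concerns the question of when a periodic arrangement of atoms can be recovered from its interatomic distances. By a \emph{crystal} in $\R^d$ we mean a non-zero measure $\mu=\sum_p\mu(p)\delta_p$ with positive weights, which is invariant under a lattice $L$ of rank $d$ and has finitely many points modulo $L$. It is \emph{simple} if all its weights are $1$, and is then identified with its support. Its \emph{theta series} is
\[
\theta_\mu=\frac1{\vol(L)}\sum_{p\in\R^d/L}\ \sum_{q\in\R^d}\mu(p)\mu(q)\,[\,|p-q|^2\,],
\]
where $[r]$ denotes the unit mass at $r\in\R$. This measure does not depend on the choice of $L$. It carries the same information as the radial distribution function together with the density, and as the powder diffraction pattern. Two crystals are \emph{congruent} if an isometry of $\R^d$ carries one to the other.

For lattices the situation is well understood. A lattice of rank at most $3$ is determined among lattices by its theta series \cite{Sch97}. This fails in rank $4$ \cite{Sch90}, but remains true for generic lattices of any rank \cite{Wol}. For general crystals, ambiguities have been known since the 1930s \cite{Pat}.

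Let $n_{\min}(d)$ be the least $n$ for which two non-congruent simple crystals in $\R^d$, each with at most $n$ points per cell, have the same theta series. The following was proposed in \cite{WT}.

\begin{description}
\item[Wang--Torquato conjecture:] $n_{\min}(1)=4$, $n_{\min}(2)=3$ and $n_{\min}(3)=2$.
\end{description}

Wang and Torquato proved the first equality, and found pairs with three points per cell in the plane and with two points per cell in space. Their evidence for $n_{\min}(2)\ge3$ was a numerical search over pairs of crystals with a common lattice. We prove this inequality with no assumption on the lattices.

\begin{thm}\label{thm:plane}
Let $P$ and $P'$ be simple crystals in $\R^2$, each with at most two points per cell. If $\theta_P=\theta_{P'}$, then $P$ and $P'$ are congruent.
\end{thm}

\begin{cor}\label{cor:WT}
The Wang--Torquato conjecture is true.
\end{cor}

With more atoms, one can hope for uniqueness only outside an exceptional set. Boutin and Kemper \cite{BK} proved that a generic finite configuration is determined by its unlabeled distances, and this was extended to subsets of the distances in \cite{GTT}. For periodic sets, generic uniqueness is known for other invariants, namely the density fingerprint \cite{EHKSW} and the pointwise distance distribution \cite{WK}. The latter records the distances from each atom separately. Our second theorem uses only the theta series. It allows any symmetry and any lattice, and requires only two or three atoms to be generic.

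Let $\Gamma$ be a crystallographic group of $\R^d$, that is, a discrete cocompact group of isometries. Let $\mu_0$ be a $\Gamma$-invariant crystal or zero. Put
\[
k=2\ \text{ if $d$ is odd},\qquad k=3\ \text{ if $d$ is even},
\]
and fix $w_1,\dots,w_k>0$. For $x=(x_1,\dots,x_k)\in(\R^d)^k$, define
\begin{equation}\label{eq:mux}
\mu_x=\mu_0+\sum_{i=1}^k w_i\sum_{\gamma\in\Gamma}\delta_{\gamma x_i}.
\end{equation}
Let $K$ be the field of real numbers that are algebraic over the field generated by the coefficients of the elements of $\Gamma$ and the coordinates of the points of $\mu_0$. We call $x$ \emph{generic} if its $dk$ coordinates are algebraically independent over $K$. Since $K$ is countable, almost every $x$ is generic.

\begin{thm}\label{thm:generic}
If $x$ is generic, every crystal $\mu'$ in $\R^d$ with $\theta_{\mu'}=\theta_{\mu_x}$ is congruent to $\mu_x$. For each $d\ge2$, this statement becomes false if $k$ is replaced by $k-1$.
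\end{thm}

Nothing is assumed about the lattice, the symmetry or the number of atoms of $\mu'$, and its weights are only required to be positive. Further orbits, generic or not, can be included in $\mu_0$. When the unit cell is known, finitely many diffraction peaks suffice, and uniqueness holds on a dense open set.

\begin{cor}\label{cor:finite}
Fix $\Gamma$, $\mu_0$, $w_1,\dots,w_k$ and an integer $N$, and let $L$ be the lattice of translations in $\Gamma$. There are $R>0$ and a non-zero trigonometric polynomial $F$ on $(\R^d/L)^k$ with the following property. If $F(x)\ne0$, then every $L$-periodic crystal with at most $N$ points modulo $L$, whose powder pattern agrees with that of $\mu_x$ on $[0,R]$, is congruent to $\mu_x$.
\end{cor}

The proofs go as follows. For Theorem \ref{thm:plane} we pass to the dual lattice, where the data become the values of a binary quadratic form, weighted by a character. Some weights may vanish, and the main work is to recover the form in spite of this (Proposition \ref{prop:lattice}). The character is then read off from the shortest vectors (Proposition \ref{prop:character}). For Theorem \ref{thm:generic} we show that the points of $\mu'$ are affine functions of $x$. Their linear parts are so restricted that, after an isometry, every point depending on $x$ lies in an orbit $\Gamma x_i$ (Proposition \ref{prop:canonical}). A convexity argument then determines the weights and the remaining points.

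Two of these steps have counterparts in Oishi-Tomiyasu's work on ternary forms \cite{OT}. There, an equality of real value sets is split into simultaneous equalities over a smaller field, and gluing data on a binary lattice are compared on its first few shells. The use of algebraic independence to turn coincidences of distances into polynomial identities is taken from unlabeled distance geometry \cite{BK,GTT}.

In crystallography, a powder pattern loses information in two ways: the phases are not observed, and reflections of equal length are superposed \cite{DS}. For a cubic lattice, the number of reflections in one peak is unbounded. Theorem \ref{thm:generic} shows that, for exact data and point scatterers of positive weight, these losses cause no ambiguity in any of the 230 space groups once two atoms are generic.

\section{Notation and symbols}

For a lattice $L$, we write $\vol(L)$ for its covolume, $L^*$ for its dual, and $O(L)$ for its finite group of linear isometries. For a discrete set $S\subset\R^d$, put $\Theta(S)=\sum_{v\in S}[\,|v|^2\,]$.

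The \emph{mass} and the \emph{energy} of an $L$-periodic crystal $\mu$ are
\[
m(\mu)=\frac1{\vol(L)}\sum_{p\in\R^d/L}\mu(p),\qquad
e(\mu)=\frac1{\vol(L)}\sum_{p\in\R^d/L}\mu(p)^2=\theta_\mu(\{0\}).
\]
Both are $0$ for the zero measure. The \emph{powder pattern} of $\mu$ is
\[
I_\mu=\sum_{\xi\in L^*}|\hat\mu(\xi)|^2\,[\,|\xi|^2\,],\qquad
\hat\mu(\xi)=\frac1{\vol(L)}\sum_{p\in\R^d/L}\mu(p)e^{2\pi i\xi\cdot p}.
\]
For two $L$-periodic crystals $\mu,\nu$, we define $\theta_{\mu,\nu}$ by replacing $\mu(q)$ with $\nu(q)$ in the definition of $\theta_\mu$.

The point group of $\Gamma$ is denoted by $G$. It is the finite group of linear parts of the elements of $\Gamma$.

\section{A table of crystals with the same theta series}\label{sec:table}

Table \ref{tab} contains the examples needed for the sharpness of the theorems. Examples with as many points per cell as No.\,1 (for $d=2$) and No.\,2 were found in \cite{WT}.

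\begin{table}[ht]
\caption{Non-congruent crystals with the same theta series}\label{tab}
\centering\small
\begin{tabular}{clll}
\hline
No. & Dimension & The two crystals & Conditions\\
\hline
1 & $d\ge2$ & $\Z^d\cup(y+L_1)$ & $L_j=\{v\in\Z^d: v_j\text{ even}\}$,\\
  &         & $\Z^d\cup(y+L_2)$ & $y_1\not\equiv\pm y_2 \bmod 1$\\
\hline
2 & $d=3$ & $L\cup(L+(\frac12,s,t))$ & $L=\{v\in\Z^3: v_1+v_2\text{ even}\}$,\\
  &       & $L\cup(L+(\frac12,t,s))$ & $0<s<t<\frac12$\\
\hline
3 & $d$ even & $3\delta_L+3\delta_{L+y}$ & $L=\Z[\omega]^{d/2}\subset\mathbb C^{d/2}$,\\
  &          & $4\delta_L+\delta_{L+y}+\delta_{L-\omega y}$ & $\omega=e^{2\pi i/3}$, $y\notin L$\\
\hline
\end{tabular}
\end{table}

In No.\,1, both theta series equal $\Theta(\Z^d)+\Theta(y+\Z^d)+\frac12\Theta(L_1)$. Each crystal contains exactly one full coset of $\Z^d$, so the period lattices are $L_1$ and $L_2$. The linear part of a congruence would carry $L_1$ to $L_2$. It would therefore be a signed permutation sending the first coordinate axis to the second. The congruence would then preserve $\Z^d$, which gives $y_2\equiv\pm y_1$, a contradiction.

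In No.\,2, let $a=(\frac12,s,t)$. The substitution $v_1\mapsto-1-v_1$ preserves $|v+a|$ and changes the parity of $v_1+v_2$. Hence $\Theta(L+a)=\frac12\Theta(\Z^3+a)$, which is symmetric in $s$ and $t$. Both period lattices equal $L$. Every element of $O(L)$ preserves the pair $\pm(0,0,1)$ of shortest vectors, so a congruence would give $s\equiv\pm t\bmod1$.

In No.\,3, the differences $y$, $-\omega y$ and $y+\omega y=-\omega^2y$ lie in one orbit of $O(L)$. Since $16+1+1=18$ and $2(4+4+1)=18$, both theta series equal $18(\Theta(L)+\Theta(L+y))/\vol(L)$. The weights differ, so the crystals are not congruent.

The first crystal of No.\,1 has the form (\ref{eq:mux}) with $\Gamma=L_1$, $\mu_0=\Z^d$ and one generic orbit. Up to translation, the first crystal of No.\,3 has this form with $\Gamma=L$, $\mu_0=0$ and two generic orbits. This proves the last assertion of Theorem \ref{thm:generic}.

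\section{Preliminaries for the main theorems}

\begin{lem}\label{lem:basic}
The measures $\theta_\mu$ and $I_\mu$ determine each other. Moreover, if $V_R$ is the volume of a ball of radius $R$, then
\begin{equation}\label{eq:growth}
\lim_{R\to\infty}\theta_{\mu,\nu}([0,R^2])/V_R=m(\mu)m(\nu).
\end{equation}
\end{lem}

\begin{proof}
Poisson summation gives $\int e^{-\pi\tau r}d\theta_\mu(r)=\tau^{-d/2}\int e^{-\pi r/\tau}dI_\mu(r)$ for $\tau>0$. The first assertion follows from the injectivity of the Laplace transform. The second follows by counting the points of a coset of $L$ in a large ball.
\end{proof}

\begin{lem}\label{lem:orthogonal}
If $\rho$, $\rho'$ and $\rho-\rho'$ are real orthogonal $d\times d$ matrices, then $g=\rho'^{-1}\rho$ satisfies $g^2-g+1=0$. In particular, $d$ is even.
\end{lem}

\begin{proof}
The orthogonality of $g-1$ means that $g+g^{-1}=1$. Such a matrix has no real eigenvalue.
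\end{proof}

Let $Z\subset\R^d$ be the set of points fixed by some element of $\Gamma$ whose linear part $g$ satisfies $g^2-g+1=0$. This set is $\Gamma$-invariant, and is empty if $d$ is odd. In the plane it consists of the centres of sixfold rotations.

\begin{lem}\label{lem:centres}
If $\gamma,\gamma'\in\Gamma$ and $c\in\R^d$ satisfy $|\gamma X-\gamma'X|^2=|X-c|^2$ for all $X\in\R^d$, then $c\in Z$. If $Z$ is not empty, it is a single $\Gamma$-orbit.
\end{lem}

\begin{proof}
The identity shows that $\gamma'^{-1}\gamma$ fixes $c$, and that $g-1$ is orthogonal, where $g$ is its linear part. Thus $c\in Z$ by Lemma \ref{lem:orthogonal}.

Let $L$ be the lattice of translations in $\Gamma$, so that $G=\Gamma/L$ acts on $\R^d/L$ by affine maps. Suppose that $g\in G$ satisfies $g^2-g+1=0$. Then $g-1=g^2$ is an automorphism of $L$, so $g$ has exactly one fixed point on $\R^d/L$. Also $-1=g^3$ is a central element of $G$, and $G$ permutes its $2^d$ fixed points. A Sylow $3$-subgroup $S$ of $G$ therefore fixes one of them, say $z$. Here $S$ and $z$ can be chosen independently of $g$. The element $-g=g^4$ has order $3$, so it has a conjugate in $S$. Hence a conjugate of $g$ fixes $z$, and the fixed point of $g$ lies in $Gz$.
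\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

After a translation, write $P=L\cup(L+a)$ with $a\notin L$. If $P$ is a lattice, $L$ is a sublattice of index $2$, which will be specified below. Put
\[
M=L^*,\qquad \chi(\xi)=e^{2\pi i\xi\cdot a},\qquad W(\xi)=1+\re\chi(\xi),
\]
\[
\Phi=\sum_{\xi\in(M\setminus0)/\pm1}W(\xi)\,[\,|\xi|^2\,].
\]
Symbols with a prime refer to $P'$. The density $2/\vol(L)$ equals $\theta_P(\{0\})$, and $|1+\chi|^2=2W$. By Lemma \ref{lem:basic}, the hypothesis of the theorem therefore gives
\[
\vol(M)=\vol(M'),\qquad \Phi=\Phi'.
\]
We call $\xi$ \emph{extinct} if $\chi(\xi)=-1$, that is, if $W(\xi)=0$. The set $P$ is a lattice if and only if $\chi^2=1$.

Choose a reduced basis $u,v$ of $M$, so that
\[
|xu+yv|^2=A(x-sy)^2+hy^2,\qquad 0\le s\le\tfrac12,\qquad h\ge A(1-s^2)\ge\tfrac34A .
\]
Then $\Delta:=Ah=A'h'$. The vectors with a given $y\ge0$ form \emph{row} $y$, where we take $x>0$ if $y=0$. The contribution of row $y$ to $\Phi$ is denoted by $\Phi_y$. The three shortest vectors of row $1$ are $v$, $v+u$ and $v-u$, with squared lengths
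\[
B=h+As^2\ \le\ C=h+A(1-s)^2\ \le\ D=h+A(1+s)^2 .
\]
All squared lengths in the rows $y\ge2$ are at least $4h$, and $4h\ge D$. The following facts will be used repeatedly.
\begin{enumerate}[(F1)]
\item If two of $u,v,v+u$ are extinct, or both of $v\pm u$ are extinct, then $P$ is a lattice.
\item $\Phi_0$ is determined by $A$ and $W(u)$.
\item If $u$ is extinct, then $\Phi_0=2\sum_{x\ge1}[4Ax^2]$, and $W(xu+v)=1+(-1)^xc$ with $c=\re\chi(v)$. In this case $|c|<1$ unless $P$ is a lattice.
\end{enumerate}

Let $\lambda$ be the least element of the support of $\Phi$. Since $u$ and $2u$ are not both extinct, we have $A\le\lambda\le4A$.

If $P$ is a lattice, we choose $L$ by putting $M=P^*+\Z\xi_0/2$, where $\xi_0$ is a shortest non-zero vector of $P^*$. Then $\ker\chi=P^*\supset2M$, so $\lambda=|\xi_0|^2=4A$. With the same choice for $P'$, both crystals satisfy the following.
\begin{enumerate}[(F4)]
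\item[(F4)] If $P$ is a lattice, then $\lambda=4A$, and in particular $u$ is extinct.
\end{enumerate}

\begin{prop}\label{prop:lattice}
The lattices $M$ and $M'$ are isometric.
\end{prop}

\begin{proof}
First suppose that $A=A'$, so that $h=h'$. If $s\ne s'$, we may assume $s<s'$. Then $B<B'\le C'<C$. If $A<B$, the coefficient at $A$ gives $W(u)=W'(u')$. Hence $\Phi_0=\Phi'_0$, and $\Phi-\Phi_0$ has no mass in $(B,C)$. If $A=B$, then $C\le2A$, and $\Phi$ itself has no mass in $(B,C)$. In both cases $v'$ and $v'+u'$ are extinct. Thus $P'$ is a lattice and $\chi'(u')=1$, contrary to (F4). Therefore $s=s'$.

It remains to exclude $A<A'$. Under this assumption $u$ is extinct, since $\Phi'(\{A\})=0$. Also $P'$ is not a lattice, by (F4) and $\lambda\le4A<4A'$. We claim that
\begin{equation}\label{eq:CD}
C'<h+A\le D .
\end{equation}
If $A'\le h'$, then $C'\le h'+A'<h+A$, because $t+\Delta/t$ is strictly decreasing on $(0,\sqrt\Delta\,]$. If $A'>h'$, then $A'(1-s')^2\le A'(1-s'^2)\le h'$, so $C'\le2h'<2\sqrt\Delta\le h+A$. This proves (\ref{eq:CD}).

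If $A'=B'$ and $u'$ is extinct, we exchange $u'$ and $v'$. By (F1), (F3) and $\lambda<4A'$, one of the following then holds:
\begin{enumerate}[(a)]
\item $u'$ is not extinct, and $\lambda=A'$;
\item $u'$ is extinct, and $A'<B'=\lambda$.
\end{enumerate}

\emph{Case $\lambda<4A$.} By (F4), $P$ is not a lattice. By (F3), no vector of its row $1$ is extinct. Hence $\lambda=B$, and $D$ lies in the support of $\Phi$. Since $A'>A$ and $B'\ge\lambda=B$, we have
\[
D=A+B+2\sqrt{AB-\Delta}<A'+B'+2\sqrt{A'B'-\Delta}=D'.
\]
Thus $C'<D<D'$, and $D$ must be a squared length in row $0$ of $M'$. As $A'<D\le B+2A<9A'$, it follows that $D=4A'$. In (a), this contradicts $D\le3B=3A'$. In (b), we have $B<4A<D$, and so
\[
\Phi([0,D))\ge W(2u)+W(v)>2=W'(v')+W'(v'+u')=\Phi'([0,D)).
\]
This is again a contradiction.

In the remaining cases $\lambda=4A$. We rescale so that $A=1$ and $\lambda=4$.

\emph{Case $\lambda=4$ and} (a). Here $A'=4$ and $h=4h'\ge12$. On $[0,h)$ we have $\Phi=\Phi_0=2\sum_{x\ge1}[4x^2]$.

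If $B'>4$, then $W'(u')=2$ and $\Phi'_0=\Phi_0$. Since $C'\le h'+4<h$, both $v'$ and $v'+u'$ are extinct. If $B'=4$ and $s'<\frac12$, then $C'=8(1-s')$ and $D'=8(1+s')$ lie in $(4,12)$, so both of $v'\pm u'$ are extinct. In either case $P'$ is a lattice by (F1), a contradiction.

If $B'=4$ and $s'=\frac12$, then $h=12$, and $M'$ is hexagonal with squared lengths $4,12,16,28,\dots$. Since $12<C\le13$, the vector $v+u$ is extinct, so $c=1$ in (F3). Then $B\in[12,12+\frac14]$ lies in the support of $\Phi$, which forces $s=0$. Therefore
\[
W'(2u')+W'(2v')+W'(2u'+2v')=\Phi(\{16\})\ge W(4u)+W(v+2u)+W(v-2u)=6 .
\]
This gives $\chi'^2=1$, a contradiction.

\emph{Case $\lambda=4$ and} (b). Put $t=A'$, so that $1<t<4=B'$. Since $\Phi(\{4\})\ge2>W'(v')$, a second non-extinct pair in $M'$ has squared length $4$. It is not in row $0$, so $C'=B'$ and $s'=\frac12$. Hence
\[
h'=4-t/4,\qquad h=4t-t^2/4\in(15/4,\,12).
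\]
In row $1$ of $M'$, the indices $x$ and $1-x$ give the same length, and their weights add up to $2$. Row $2$ begins with $u'+2v'$, which has squared length $16-t$ and weight $\varepsilon=1-\re(\chi'(v')^2)>0$. Its next squared length is $16$. Thus, on $[0,16)$,
\[
\Phi'=2[4]+2[4t]+2[4+2t]+2[4+6t]+\varepsilon[16-t].
\]
With $z=t/2$, we have
\[
4t=h+z^2,\quad 4+2t=h+(2-z)^2,\quad 4+6t=h+(2+z)^2,\quad 16=h+(4-z)^2 .
\]
Let $J=[0,\min\{16,4h\})$. This interval contains $16-t$ and $[h,h+4]$. On $J$ we have $\Phi=2[4]+\Phi_1$. Therefore the following identity holds on $J$:
\begin{equation}\label{eq:rows}
\sum_{x\in\Z}(1+(-1)^xc)\,[h+(x-s)^2]-2\sum_{j\in\Z}[h+(2j-z)^2]=\varepsilon[16-t].
\end{equation}
Consider the signed measure
\[
\sigma=\sum_{x\in\Z}(1+(-1)^xc)\bigl([x-s]+[s-x]\bigr)-2\sum_{j\in\Z}\bigl([2j-z]+[z-2j]\bigr).
\]
It is even, has period $2$, and has total mass $0$ on each period. Its image under $\zeta\mapsto h+\zeta^2$ is twice the left-hand side of (\ref{eq:rows}). Hence $\sigma$ is non-negative on $[-2,2]$, and so $\sigma=0$. This gives $\varepsilon=0$, the final contradiction.
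\end{proof}

\begin{prop}\label{prop:character}
Let $\chi,\chi'$ be unitary characters of a planar lattice $M$. If
\[
\Psi=\sum_{\xi\in(M\setminus0)/\pm1}\re\chi(\xi)\,[\,|\xi|^2\,]
\]
is the same for $\chi$ and $\chi'$, then $\chi'=\chi\circ g$ for some $g\in O(M)$.
\end{prop}

\begin{proof}
Write $\chi(u)=e^{i\alpha}$ and $\chi(v)=e^{i\beta}$, and define $\alpha',\beta'$ in the same way with the same basis. Since $-1\in O(M)$, we may replace a character by its conjugate.

\emph{Case $A<B$.} The coefficient at $A$ is $\cos\alpha$, so we may assume $\alpha'=\alpha$. The contributions of row $0$ then agree, and we subtract them.

If $s=0$, the coefficient at $B$ gives $\beta'=\pm\beta$, and $(u,v)\mapsto(u,-v)$ belongs to $O(M)$.

If $0<s<\frac12$, the coefficients at $B$ and $C$ are $\cos\beta$ and $\cos(\alpha+\beta)$. Hence either $\beta'=\beta$, or $\sin\alpha=0$ and $\beta'=-\beta$. In the latter case $\chi'=\bar\chi$.

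If $s=\frac12$, the map $(u,v)\mapsto(u,-u-v)$ belongs to $O(M)$. It replaces $\beta$ by $-\alpha-\beta$. The coefficient at $B=C$ is $2\cos(\alpha/2)\cos(\beta+\alpha/2)$, which gives the result unless $\chi(u)=-1$. If $\chi(u)=-1$, the terms of row $1$ cancel in pairs, and the coefficient at $4h$ is $-\cos2\beta$. Thus $\beta'\equiv\pm\beta\bmod\pi$. All four possibilities arise from the above map and $-1$, which now act by $\beta\mapsto\pi-\beta$ and $\beta\mapsto-\beta$.

\emph{Case $A=B$ and $s<\frac12$.} Up to sign, the only vectors of squared length less than $3A$ are $u$, $v$ and $v\pm u$. Put $\varphi=(\alpha+\beta)/2$ and $\psi=(\alpha-\beta)/2$. The coefficient at $A$ is $2\cos\varphi\cos\psi$. If $s>0$, the coefficients at $C$ and $D$ give $\cos^2\varphi$ and $\cos^2\psi$. If $s=0$, the coefficient at $C=D$ gives their sum. Hence $(\cos\varphi,\cos\psi)$ is determined up to a common sign and, if $s=0$, up to order.

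A common change of sign is effected by adding $2\pi$ to $\alpha$. The substitutions $\varphi\mapsto-\varphi$ and $\psi\mapsto-\psi$ come from the isometries $(u,v)\mapsto(-v,-u)$ and $(u,v)\mapsto(v,u)$. If $s=0$, the exchange of $\varphi$ and $\psi$ comes from $(u,v)\mapsto(u,-v)$. This proves the assertion in this case.

\emph{Case $A=B$ and $s=\frac12$.} Let $z_1,z_2,z_3$ be the values of $\chi$ at $u,v,-u-v$, and let $\tau$ be their sum. The coefficients at $A$ and $3A$ are $\re\tau$ and $(|\tau|^2-3)/2$. Hence $\tau$ is determined up to conjugation. Since $z_1z_2z_3=1$, the $z_j$ are the roots of $T^3-\tau T^2+\bar\tau T-1$. Every permutation of $u,v,-u-v$ is induced by $O(M)$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane} and Corollary \ref{cor:WT}]
By Proposition \ref{prop:lattice}, we may assume $M=M'$. Then $\Phi=\Phi'$ gives $\Psi=\Psi'$. By Proposition \ref{prop:character}, $a'\equiv g^{-1}a\bmod L$ for some $g\in O(M)=O(L)$. Thus $P'=g^{-1}P$, which proves the theorem.

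The theorem and No.\,1 of Table \ref{tab} give $n_{\min}(2)=3$. Lattices of rank $3$ with the same theta series are isometric \cite{Sch97}, so No.\,2 gives $n_{\min}(3)=2$. The equality $n_{\min}(1)=4$ is proved in \cite{WT}.
\end{proof}

\section{A canonical form for crystals with the distances of $\mu_x$}

In this section and the next, $x$ is generic, $\mu=\mu_x$, and $\mu'$ is a crystal with $\theta_{\mu'}=\theta_\mu$. Let $L$ be the lattice of translations in $\Gamma$. Let $P'$ be the support of $\mu'$, and let $L'$ be a lattice of periods of $\mu'$.

Let $X=(X_1,\dots,X_k)$ be a $k$-tuple of vector variables. Evaluation at $x$ is injective on $K[X]$. Let $\cA$ consist of the affine maps $\gamma X_i$ ($\gamma\in\Gamma$, $1\le i\le k$) and the points of $\mu_0$, regarded as constant maps. Put
\[
\cF=\{|p-q|^2: p,q\in\cA\}\subset K[X].
\]
Since all weights are positive, the support of $\theta_\mu$ is $\{f(x):f\in\cF\}$. This is therefore also the set of squared distances in $P'$.

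\begin{lem}\label{lem:affine}
After applying an isometry to $\mu'$, we have $L'\subset K^d$ and $P'=\{p(x):p\in\cA'\}$. Here $\cA'$ is a set of affine maps $(\R^d)^k\to\R^d$ with coefficients in $K$, and
\[
\{|p-q|^2:p,q\in\cA'\}=\cF .
\]
\end{lem}

\begin{proof}
Let $t\in L'$. For each $j\ge1$, there is $f_j\in\cF$ with $f_j(x)=j^2|t|^2$. Then $f_j=j^2f_1$. The quadratic parts of the members of $\cF$ form a finite set, so the quadratic part of $f_1$ vanishes. Since $f_1$ is the squared norm of an affine map, it is constant. Thus $|t|^2\in K$.

It follows that $L'$ has a Gram matrix over $K$. Positive elements of $K$ have square roots in $K$, so we may move $\mu'$ until $L'\subset K^d$ and $0\in P'$. For $y\in P'$ and $t\in L'$, the number
\[
2y\cdot t=|y|^2+|t|^2-|y-t|^2
\]
is then the value at $x$ of a polynomial over $K$. Hence $y=p(x)$ for a unique $p\in K[X]^d$. Let $\cA'$ be the set of these $p$. The displayed equality in the lemma follows from the injectivity of evaluation. In particular, $|p|^2$ has degree at most $2$. A sum of squares of non-zero real forms is non-zero, so $p$ has degree at most $1$.
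\end{proof}

Write $p\in\cA'$ as $p_1X_1+\dots+p_kX_k+p_0$ with $d\times d$ matrices $p_1,\dots,p_k$. We call $(p_1,\dots,p_k)$ the \emph{type} of $p$. There are finitely many types, by periodicity. The polynomial $|p-q|^2$ involves $X_i$ if and only if $p_i\ne q_i$.

No member of $\cF$ involves three of the $X_i$. Those involving both $X_i$ and $X_j$, with $i\ne j$, have the form $|\gamma X_i-X_j|^2$. Comparing quadratic parts, we obtain the following.
\begin{enumerate}[(T1)]
\item Two types differ in at most two entries. For any $i\ne j$, some two types differ exactly in the entries $i$ and $j$.
\item If the types of $p$ and $q$ differ in two entries $i$ and $j$, then $p_i-q_i$ and $p_j-q_j$ are orthogonal matrices. If moreover $G=\{1\}$, then $p_i+p_j=q_i+q_j$.
\end{enumerate}

\begin{lem}\label{lem:star}
There is a $k$-tuple of matrices $o=(o_1,\dots,o_k)$ from which every type differs in at most one entry.
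\end{lem}

\begin{proof}
\emph{Case $k=3$.} By (T1), any two types agree in some entry. There are types $(a,b,c)$ and $(a',b',c)$ with $a\ne a'$ and $b\ne b'$. A type whose third entry is not $c$ must agree somewhere with each of these. It therefore begins with $(a,b')$ or $(a',b)$. Such a type exists by (T1). By symmetry, we may assume that $(a,b',c')$ is a type, with $c'\ne c$.

Every type with third entry $c$ now has first entry $a$ or second entry $b'$. Hence $o=(a,b',c)$ has the required property, unless there is a type $(a',b,c'')$ with $c''\ne c$. If there is one, then $c''=c'$, and the types are exactly
\[
(a,b,c),\quad(a',b',c),\quad(a,b',c'),\quad(a',b,c'),
\]
since no other triple agrees somewhere with all four. Any two of these differ in two entries. Thus no non-constant member of $\cF$ involves $X_1$ alone, which forces $G=\{1\}$. Now (T2) gives $a+b=a'+b'$ and $a+b'=a'+b$. This contradicts $a\ne a'$.

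\emph{Case $k=2$.} Here $d$ is odd. Regard the types as the edges of a bipartite graph, whose vertices are the first entries and the second entries. By (T2) and Lemma \ref{lem:orthogonal}, no three edges are pairwise disjoint. By K\"onig's theorem, some two vertices meet all the edges. If they lie on different sides, they form the required pair $o$.

Otherwise, we may assume that every type has second entry $b$ or $b'$. By (T1) and (T2), there are types $(a,b)$ and $(a',b')$ with $a\ne a'$ and with $b-b'$ orthogonal. Suppose that $\gamma\in\Gamma$ has linear part $g\ne1$. Then $|\gamma X_2-X_2|^2=|p-q|^2$ for some $p,q\in\cA'$ with $p_2-q_2=\pm(b-b')$. Hence $g-1$ is orthogonal, contrary to Lemma \ref{lem:orthogonal}. Thus $G=\{1\}$, and $a+b=a'+b'$.

If $(a'',b)$ is a type and $a''\ne a'$, then $a''+b=a'+b'$ by (T2), so $a''=a$. The same argument applies to the second entry $b'$. Hence the only other possible types are $(a',b)$ and $(a,b')$. They cannot both occur, since $a'+b=a+b'$ would give $a=a'$. We take for $o$ the one that occurs, or either one if neither occurs.
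\end{proof}

\begin{prop}\label{prop:canonical}
After applying an isometry to $\mu'$, we have
\[
\mu'=\mu'_0+\mu'_1+\dots+\mu'_k,\qquad \mu'_i=\sum_{\gamma\in\Gamma}w'_i(\gamma)\,\delta_{\gamma x_i}\ne0\quad(1\le i\le k),
\]
where $w'_i(\gamma)\ge0$, and $\mu'_0$ is supported in $K^d$. All the $\mu'_i$ are invariant under $\ell L$ for some integer $\ell\ge1$.
\end{prop}

\begin{proof}
Translate $\mu'$ by $-\sum_io_ix_i$, with $o$ as in Lemma \ref{lem:star}. Then each $p\in\cA'$ is constant or involves exactly one $X_i$. By (T1), every $X_i$ occurs.

Let $p=\phi(X_i)$ and $q=\psi(X_j)$ belong to $\cA'$, with $i\ne j$. By (T2), the affine maps $\phi$ and $\psi$ are isometries. For some $\gamma\in\Gamma$, we have
\[
|\psi^{-1}\phi(X_i)-X_j|^2=|\gamma X_i-X_j|^2 .
\]
Substituting $X_j=\gamma X_i$ gives $\psi^{-1}\phi=\gamma$. Since $k\ge2$ and every $X_i$ occurs, all these isometries lie in a single coset $\phi\Gamma$. Applying $\phi^{-1}$, which is defined over $K$, we obtain the decomposition.

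Translation by $t\in L'$ preserves each $\mu'_i$. It maps some $\gamma X_1\in\cA'$ to another element of the same form, so $t\in L$. Thus $L'$ has finite index in $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}

Put $\mu'$ in the form of Proposition \ref{prop:canonical}. Replace $L'$ by $\ell L$, and let $H$ be the finite group $\Gamma/L'$. Write $\mu=\mu_0+\mu_1+\dots+\mu_k$ according to (\ref{eq:mux}), and put $m_i=m(\mu_i)$ and $m'_i=m(\mu'_i)$.

For any subset $\mathcal E\subset\cF$, the restrictions of $\theta_\mu$ and $\theta_{\mu'}$ to $\{f(x):f\in\mathcal E\}$ agree. We compare their growth by (\ref{eq:growth}).

\begin{lem}\label{lem:mass}
After a point reflection if necessary, $m'_i=m_i$ for $0\le i\le k$.
\end{lem}

\begin{proof}
Taking $\mathcal E=\cF$ gives $\sum_im'_i=\sum_im_i$. It therefore suffices to treat $i\ge1$. Taking the polynomials that involve both $X_i$ and $X_j$ gives
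\begin{equation}\label{eq:products}
m'_im'_j=m_im_j\qquad(1\le i<j\le k).
\end{equation}
If $k=3$, these equations prove the lemma. Assume that $k=2$, so that $d$ is odd and $Z$ is empty.

Suppose that $G\ne\{1\}$. Let $\mathcal E$ consist of the polynomials $|\gamma X_i-X_i|^2$ with $\gamma\in\Gamma\setminus L$. By Lemma \ref{lem:centres}, the corresponding pairs of points of $\mu'$ are exactly the pairs $\gamma x_i,\gamma'x_i$ for which $\gamma$ and $\gamma'$ have different linear parts. The same holds for $\mu$. Let $m'_{i,g}$ be the mass of the part of $\mu'_i$ with linear part $g\in G$. Then
\[
m_i^2\Bigl(1-\frac1{|G|}\Bigr)=m_i'^{\,2}-\sum_{g\in G}m_{i,g}'^{\,2}\le m_i'^{\,2}\Bigl(1-\frac1{|G|}\Bigr).
\]
Thus $m'_i\ge m_i$ for $i=1,2$, and (\ref{eq:products}) forces equality.

Suppose that $G=\{1\}$. The non-constant polynomials involving $X_i$ alone give $m'_0m'_i=m_0m_i$ for $i=1,2$. If $m_0>0$, these equations and (\ref{eq:products}) prove the lemma. If $m_0=0$, then $m'_0=0$, and the pairs $(m'_1,m'_2)$ and $(m_1,m_2)$ have the same sum and product. They are therefore equal up to order. The order is reversed by the point reflection $y\mapsto x_1+x_2-y$. This map exchanges $x_1+L$ and $x_2+L$, so it preserves the form of Proposition \ref{prop:canonical}.
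\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:mass}, the mean of $w'_i$ over $H$ is $w_i$. Hence
\begin{equation}\label{eq:energy1}
e(\mu'_i)\ge e(\mu_i)\qquad(1\le i\le k),
\end{equation}
with equality only if $\mu'_i=\mu_i$.

We next prove the same inequality for $i=0$. Define an $L'$-periodic measure $\nu$ by
\[
\nu(c)=\sum_{\gamma\in H}\frac{w'_1(\gamma)}{|H|\,w_1}\,\mu'_0(\gamma c).
\]
It is a convex combination of the measures $\gamma^{-1}\mu'_0$. These all have the same mass and energy as $\mu'_0$. Therefore $m(\nu)=m_0$ and $e(\nu)\le e(\mu'_0)$.

Let $c\in K^d\setminus Z$. By Lemma \ref{lem:centres} and the injectivity of evaluation, two points of $\mu'$ at distance $|x_1-c|$ must be $\gamma x_1$ and $\gamma c$ for some $\gamma\in\Gamma$. The same holds for $\mu$. The coefficients of $\theta_{\mu'}$ and $\theta_\mu$ at $|x_1-c|^2$ are thus
\[
\frac{2|H|w_1}{\vol(L')}\,\nu(c)\quad\text{and}\quad\frac{2|H|w_1}{\vol(L')}\,\mu_0(c).
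\]
Both $\nu$ and $\mu_0$ are supported in $K^d$, so they agree outside $Z$. Since $m(\nu)=m_0$, they also have the same total weight on the finite set $Z/L'$. By Lemma \ref{lem:centres}, $\mu_0$ is constant on $Z$. Consequently
\begin{equation}\label{eq:energy0}
e(\mu'_0)\ge e(\nu)\ge e(\mu_0),
\end{equation}
and the second inequality is strict unless $\nu=\mu_0$.

On the other hand,
\[
\sum_{i=0}^ke(\mu'_i)=\theta_{\mu'}(\{0\})=\theta_\mu(\{0\})=\sum_{i=0}^ke(\mu_i).
\]
Hence equality holds throughout (\ref{eq:energy1}) and (\ref{eq:energy0}). It follows that $\mu'_i=\mu_i$ for $i\ge1$, and that $\nu=\mu_0$. In particular, all the coefficients in the definition of $\nu$ equal $1/|H|$. Since the energy is strictly convex and $e(\nu)=e(\mu'_0)$, all the measures $\gamma^{-1}\mu'_0$ coincide. Thus $\mu'_0=\nu=\mu_0$, and $\mu'=\mu$.

The optimality of $k$ was proved in Section \ref{sec:table}.
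\end{proof}

\section{Case of a known unit cell (proof of Corollary \ref{cor:finite})}

Increasing $N$, we may assume that every $\mu_x$ has at most $N$ points modulo $L$. Identify $\R^d/L$ with a product of $d$ circles in $\R^{2d}$, using the cosines and sines of the lattice coordinates. An $L$-periodic crystal with at most $N$ points modulo $L$ is described by $N$ points of this real algebraic set and $N$ non-negative weights.

Each coefficient of the powder pattern is a polynomial in these parameters. For two sets of parameters, the differences of corresponding coefficients generate an ideal, and finitely many of them suffice by Hilbert's basis theorem. Hence there is $R$ such that two of these patterns are equal as soon as they agree on $[0,R]$.

Let $E\subset(\R^d/L)^k$ be the set of $x$ for which some crystal $\mu'$ of this family has the following two properties:
\begin{itemize}
\item $I_{\mu'}$ and $I_{\mu_x}$ agree on $[0,R]$;
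\item $\mu'$ is not the image of $\mu_x$ under an isometry with linear part in $O(L)$.
\end{itemize}
Since $O(L)$ is finite, $E$ is semialgebraic by the Tarski--Seidenberg theorem.

Let $x$ be generic. Any period $t$ of $\mu_x$ satisfies $|t|^2\in K$, by the first paragraph of the proof of Lemma \ref{lem:affine}. Write $x_1+t=p(x)$ with $p\in\cA$. Then $|p-X_1|^2$ is constant, so $t\in L$. Thus $L$ is the full period lattice of $\mu_x$.

Suppose that $\mu'$ has the first property above. By Lemma \ref{lem:basic} and Theorem \ref{thm:generic}, an isometry carries $\mu_x$ to $\mu'$. Its linear part maps $L$ onto the period lattice of $\mu'$. This lattice contains $L$ and has the same covolume, so it equals $L$. Hence $x\notin E$.

It follows that $E$ has empty interior in $(\R^d/L)^k$. Being semialgebraic, it lies in the zero set of a polynomial that does not vanish identically on this torus. The restriction of that polynomial is the required $F$. \qed

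\end{document}
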